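# Direct Determination of the $G(3900)$ Amplitudes Through the Charge Asymmetry in $e^+e^-\to\gamma D^0\bar D^0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits to cross sections have not settled whether the $G(3900)$ is a $P$-wave $D\bar D^*$ resonance or a threshold effect. Huang and Chen proposed to decide this with a triangular singularity in $e^+e^-\to\gamma G(3900)$. In this Letter we show that charge conjugation cancels that mechanism, and we construct an allowed and more informative observable in the same reaction. Initial-state radiation does reach the $G(3900)$, and it interferes with the narrow $D^{*0}$ pole. We obtain the resulting charge asymmetry in closed form. The only unknown in its pole term is the relative phase of the $D\bar D$ and $D\bar D^*$ form factors. One beam energy covers 74 MeV of pair mass around the $G(3900)$, against 2.6 MeV for the triangle. We prove that the asymmetry fixes both phases. Under two-channel unitarity, these phases fix the $K$ matrix, and hence the poles and couplings, with no model for the production vertex.

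*Introduction*—Many hadrons found in the last two decades lie close to a two-hadron threshold and are candidates for hadronic molecules [1]. The best studied cases, beginning with the $X(3872)$ [2], couple to their constituents in an $S$ wave. Whether the same forces generate states in higher partial waves is an open question, and the $G(3900)$ is a leading candidate.

The structure was seen in $e^+e^-\to D\bar D$ by BABAR and Belle [3]. BESIII describes it by a Breit–Wigner term with mass $3872.5\pm14.2\pm3.0$ MeV and width $179.7\pm14.1\pm7.0$ MeV [4]. Meson-exchange and coupled-channel studies find a corresponding pole [5–7]. Other analyses reproduce the enhancement without a new state, from the opening of the $D\bar D^*$ channel and the energy dependence of the vertices [8,9]. A recent comparison of $K$-matrix formalisms shows that the number of poles obtained can depend on the form of the model [10]. The data in all these fits are moduli of amplitudes, which raises two questions:

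- Can the phases of the amplitudes containing the $G(3900)$ be measured?
- If so, do they determine the poles without a model for the production vertex?

Huang and Chen [11] looked for an independent test. Adapting a method devised for the $X(3872)$ [12,13], they predicted a triangle peak in $e^+e^-\to\gamma G(3900)$ for $G(3900)$ masses between 3879.92 and 3882.47 MeV. Later work has treated hadronic and heavy-ion production [14], and a radiative triangle for a predicted $C$-even partner [15]. These studies compute the yield of an assumed state.

In this Letter we answer both questions affirmatively, using the interference of initial-state radiation (ISR) with final-state radiation (FSR). This interference is well known [16–19] and has been measured for pions [20]. Reference [17] lists $D\bar D$ among its applications, and Ref. [16] remarks that it carries information on the timelike form factor. In general, however, it gives only a phase relative to an unknown Compton amplitude. Our step is to remove that amplitude by isolating the $D^{*0}$ pole, whose residue is itself a form factor of interest.

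*Our Strategies*—We first examine the mechanism of Ref. [11]. A virtual photon has $C=-1$. The $G(3900)$ has $J^{PC}=1^{--}$, so $\gamma G(3900)$ has $C=+1$. The amplitude $\gamma^*\to\gamma G(3900)$ therefore vanishes to all orders in the strong interaction, each triangle being cancelled by its charge conjugate. The $X(3872)$ escapes this rule because it has $C=+1$. For an isoscalar $G(3900)$, the alternative $\pi^0G(3900)$ is reached from the charm current only by violating isospin.

The $G(3900)$ can still accompany a photon emitted by the leptons. We therefore study
$$e^-(l_-)\,e^+(l_+)\to\gamma(q)\,D^0(p_1)\,\bar D^0(p_2)$$
at lowest order in $\alpha$, with massless electrons. The pair is $C$-odd in ISR and $C$-even in FSR.

Let $m=1864.84$ MeV and $m_*=2006.85$ MeV be the $D^0$ and $D^{*0}$ masses. The form factors $F_j(E)=|F_j|e^{i\phi_j(E)}$ are defined by
$$\begin{aligned}\langle D^0\bar D^0|J^\mu|0\rangle&=F_1\,d^\mu,\qquad d=p_1-p_2,\\ \langle D^{*0}(p_*,\epsilon)\bar D^0|J^\mu|0\rangle&=F_2\,\epsilon^{\mu\nu\rho\sigma}\epsilon^*_\nu\,p_{*\rho}\,p_{2\sigma}.\end{aligned}\tag{1}$$
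Their moduli follow from the cross sections $\sigma_1$ for $D^0\bar D^0$ and $\sigma_2$ for $D^{*0}\bar D^0+\mathrm{c.c.}$,
$$\sigma_j=\frac{8\pi\alpha^2}{3E^4}\,\rho_j|F_j|^2,\qquad \rho_1=\frac{k^3}{E},\qquad \rho_2=p^3E,\tag{2}$$
where $k$ and $p$ are the center-of-mass momenta in the two channels. The real-photon value $g$ of $F_2$ follows from $\Gamma(D^{*0}\to D^0\gamma)=\alpha g^2E_\gamma^3/3$. We use a radiative width of 19.6 keV and a total width $\Gamma_*=55$ keV [13], which gives $|g|=1.77\ \mathrm{GeV}^{-1}$.

We work in the $e^+e^-$ rest frame, with the photon along the $z$ axis. The electron lies in the $xz$ plane at polar angle $\theta$, and the $D^0$ has azimuth $\varphi$. Let $M$ be the pair mass, and let $w$ be the cosine of the angle between the $D^0$ and the photon in the pair rest frame. We abbreviate
$$r=\frac{M}{\sqrt s},\qquad \beta=\frac{2k}{M},\qquad \zeta=\sqrt{1-w^2},\qquad \tau=\tan\frac\theta2 .$$
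The photon energy is $\omega=\sqrt s\,(1-r^2)/2$, and its conjugated polarization vector is $\varepsilon=(0,\mathbf a)$. With $a_\pm=a_x\pm ia_y$, the two helicities correspond to $(a_-,a_+)=(\sqrt2,0)$ and $(0,\sqrt2)$.

Writing $\hat d=\gamma\cdot d$ and $j^\mu=\bar v\gamma^\mu u$, the ISR amplitude is
$$\mathcal M_I=\frac{e^3F_1(M)}{M^2}\left[\Big(\frac{l_+\cdot\varepsilon}{l_+\cdot q}-\frac{l_-\cdot\varepsilon}{l_-\cdot q}\Big)j\cdot d+\frac{\bar v\,\hat d\hat q\hat\varepsilon\,u}{2\,l_-\cdot q}-\frac{\bar v\,\hat\varepsilon\hat q\hat d\,u}{2\,l_+\cdot q}\right].\tag{3}$$
For right-handed chirality, the two-component spinors are $u=s^{1/4}\cos\frac\theta2\,(1,\tau)^T$ and $v=s^{1/4}\cos\frac\theta2\,(-\tau,1)^T$. They give $\mathbf j=\sqrt s\,(\cos\theta,\,i,\,-\sin\theta)$. The other chirality follows by reflection, $\varphi\to-\varphi$.

The components of $d$ are $d_\pm=2k\zeta e^{\pm i\varphi}$, $d^0-d_z=-n$ and $d^0+d_z=r^2n$, where $n=2kw/r$. The three terms in the bracket of Eq. (3) then equal
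$$\frac{a_++a_-}{1-r^2}\Big[\tau d_--\frac{d_+}{\tau}+(1+r^2)n\Big],\qquad a_-\Big(\frac{d_+}{\tau}-n\Big),\qquad -a_+(\tau d_-+n).$$
Their sum gives
$$\begin{aligned}\mathcal M_I=\frac{2k\,e^3F_1(M)}{M^2(1-r^2)}\Big\{&a_-\big[\tau\zeta e^{-i\varphi}+2rw-r^2\tau^{-1}\zeta e^{i\varphi}\big]\\+\,&a_+\big[r^2\tau\zeta e^{-i\varphi}+2rw-\tau^{-1}\zeta e^{i\varphi}\big]\Big\}.\end{aligned}\tag{4}$$

The FSR amplitude is bilinear in $\mathbf j$ and $\mathbf a$. Parity leaves three structures, with coefficients $H_\lambda(s,M,w)$ labelled by the helicity $|\lambda|$ of the pair. With $\mathbf t=(\cos\varphi,\sin\varphi,0)$,
$$\begin{aligned}\mathcal M_F&=\frac{e^3\omega}{\sqrt s}\Big\{H_0\,\mathbf j\cdot\mathbf a+H_1\,j_z\,\mathbf t\cdot\mathbf a+H_2\big[2(\mathbf j\cdot\mathbf t)(\mathbf t\cdot\mathbf a)-\mathbf j\cdot\mathbf a\big]\Big\}\\&=\frac{e^3\omega\sin\theta}{2}\Big\{a_-\big[-\tau H_0-H_1e^{i\varphi}+\tau^{-1}H_2e^{2i\varphi}\big]\\&\qquad\qquad\quad+a_+\big[\tau^{-1}H_0-H_1e^{-i\varphi}-\tau H_2e^{-2i\varphi}\big]\Big\}.\end{aligned}\tag{5}$$
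This form involves no dynamical assumption.

The cross section is
$$d\sigma=\frac1{8s}\sum|\mathcal M_I+\mathcal M_F|^2\;\frac{\beta(1-r^2)}{1024\pi^4}\,dM^2\,dw\,d\!\cos\theta\,d\varphi .$$
As a check, the square of Eq. (4) reproduces the standard radiator,
$$\frac{d\sigma_I}{dM^2\,d\!\cos\theta}=\frac{\alpha\,\sigma_1(M)}{\pi(s-M^2)}\left[\frac{1+r^4}{\sin^2\theta}-\frac{(1-r^2)^2}{2}\right].\tag{6}$$

Exchanging the beams maps $(\theta,\varphi)$ to $(\pi-\theta,\varphi+\pi)$. The two brackets of Eq. (4) then turn into each other's complex conjugates, and the spin-summed tensor $j^ij^{k*}$ is unchanged. Both squared amplitudes are therefore even. The odd part of the cross section is the interference, obtained by multiplying out Eqs. (4) and (5):
$$\frac{d\sigma_{\rm odd}}{dM^2\,dw\,d\!\cos\theta\,d\varphi}=\frac{\alpha^3\beta^2(1-r^2)}{32\pi\,r\,s}\,\mathrm{Re}\big[F_1^*(M)\,\mathcal W\big],\tag{7}$$
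$$\begin{aligned}\mathcal W={}&(2rwH_0+r^2\zeta H_1)\cos\theta\\&+\Big[(r^2\zeta H_0-2rwH_1)\sin\theta-\zeta(H_0+r^2H_2)\frac{1+\cos^2\theta}{\sin\theta}\Big]\cos\varphi\\&+(\zeta H_1+2rwH_2)\cos\theta\cos2\varphi+\zeta H_2\sin\theta\cos3\varphi .\end{aligned}\tag{8}$$

We now use the one part of $H_\lambda$ that is known. The FSR amplitude has a pole where $(p_1+q)^2$ reaches the $D^{*0}$ mass shell. Its residue is the product of the on-shell vertices [21], up to corrections that vanish with $\Gamma_*$. The denominator is
$$\mathcal D=(p_1+q)^2-m_*^2+im_*\Gamma_*=\tfrac12\beta(s-M^2)(w_0-w+i\eta),$$
$$\beta w_0=1-\frac{2(m_*^2-m^2)}{s-M^2},\qquad \eta=\frac{2m_*\Gamma_*}{\beta(s-M^2)} .\tag{9}$$
Contracting the two vertices of the form (1) gives
$$\mathcal M_F^{\rm pole}=\frac{e^3\omega}{\sqrt s}\,\frac{gF_2(\sqrt s)}{\mathcal D}\,(\mathbf j\times\mathbf p_2)\cdot\big[\mathbf a\times(p_1^0\,\mathbf e_z-\mathbf p_1)\big].\tag{10}$$
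The factors of $i$ from vertices and propagators leave only a real sign between Eqs. (3) and (10). We absorb it in $g$ and take $g>0$, which fixes the sign convention for $F_2$.

Put $Y=p_1^0-p_{1z}=\sqrt s\,(1-\beta w)/2$. Expanding the vector products in Eq. (10) and adding the $\bar D^{*0}$ pole, we find
$$\begin{gathered}H_\lambda=gF_2(\sqrt s)\left[\frac{h_\lambda}{\mathcal D}+(-1)^\lambda(w\to-w)\right]+R_\lambda,\\ h_0=Yp_{2z}+\tfrac12k^2\zeta^2,\qquad h_1=Yk\zeta,\qquad h_2=-\tfrac12k^2\zeta^2 .\end{gathered}\tag{11}$$
The remainder $R_\lambda$ contains triangle loops, $D\bar D$ rescattering and $C$-even resonances. It is unknown, but it has no pole at $w=\pm w_0$. Rescattering of $D\bar D^*$ before the $D^*$ decays is already included in $F_2$.

*Results and Discussions*—For a photon acceptance $|\cos\theta|<c$, define the charge-odd moment
$$\mathcal A=\int_{-c}^{c}d\!\cos\theta\int_0^{2\pi}d\varphi\;\cos\theta\cos2\varphi\;\frac{d\sigma}{dM^2\,dw\,d\!\cos\theta\,d\varphi}.\tag{12}$$
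It selects $\zeta H_1+2rwH_2$ from Eq. (8), with weight $2\pi c^3/3$. A pair with $J=0$ contributes only to $H_0$. Scalar resonances and triangles with $S$-wave $D\bar D$ rescattering therefore drop out exactly.

From Eq. (11),
$$\zeta h_1+2rwh_2=\tfrac14\beta rs\,(1-w^2)\big[1-(1+r^2)\beta w\big].$$
Inserting this and Eq. (9) into Eq. (7) gives our central formula,
$$\begin{aligned}\mathcal A={}&\frac{\alpha^3c^3\beta^2\,g\,|F_1(M)F_2(\sqrt s)|}{96\,s}\,(1-w^2)\big[1-(1+r^2)\beta w\big]\\&\times\frac{(w_0-w)\cos\Delta+\eta\sin\Delta}{(w_0-w)^2+\eta^2}\;-\;(w\to-w)\;+\;\mathcal A_R ,\end{aligned}\tag{13}$$
$$\Delta=\phi_2(\sqrt s)-\phi_1(M).\tag{14}$$
Here $\mathcal A_R$ comes from $R_1$ and $R_2$ and has no pole. Every other factor multiplying $\cos\Delta$ is fixed by masses, cross sections and the $D^{*0}$ widths. Nothing has been assumed about the existence, width or structure of the $G(3900)$.

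The prefactor is nonzero at the pole whenever $|w_0|<1$ and $\beta<1/2$, that is, for $M<4.3$ GeV. The term that changes sign across the $D^{*0}$ band thus measures $\cos\Delta$. We use only this term. Two-photon and $Z$ exchange multiply the squared $D^{*0}$ propagator, which is even about the pole, and can mask $\sin\Delta$.

The condition $|w_0|<1$ holds in a window $M_-<M<M_+$, whose ends follow from the Doppler shift of the decay photon:
$$s-M_\pm^2=\frac{m_*^2-m^2}{2m_*^2}\Big[s+m_*^2-m^2\mp2\sqrt s\;p(\sqrt s)\Big].\tag{15}$$
Table I lists eight beam energies whose windows overlap and cover the range from the $D\bar D$ threshold to 4 GeV. The window at 4010 MeV alone is 74 MeV wide. It contains both $D\bar D^*$ thresholds and the fitted $G(3900)$ mass.

TABLE I. Pair masses in which the phase is accessible, from Eq. (15), in MeV.

| $\sqrt s$ | 3874.3 | 3880 | 3900 | 3920 | 3950 | 4010 | 4050 | 4100 |
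|---|---|---|---|---|---|---|---|---|
| $M_-$ | 3730 | 3731 | 3743 | 3757 | 3780 | 3829 | 3862 | 3905 |
| $M_+$ | 3740 | 3749 | 3776 | 3801 | 3835 | 3903 | 3946 | 4000 |

To indicate the size of the effect, take $\sqrt s=4010$ MeV, $M=3880$ MeV and $c=0.9$, with the illustrative inputs $\sigma_1(M)=0.3$ nb and $\sigma_2(\sqrt s)=3$ nb. Then $w_0=-0.26$, and the coefficient of $\cos\Delta/(w_0-w)$ is $0.09\ \mathrm{pb/GeV^2}$. The $w$-averaged ISR yield from Eq. (6) is $1.9\ \mathrm{pb/GeV^2}$. One unit of $w$ corresponds to 35 MeV in the $D^0\gamma$ mass. The signal therefore extends over many MeV, and the 55 keV width need not be resolved.

Although Eq. (13) contains only a phase difference, *the values of $\cos\Delta$ on overlapping windows determine $\phi_1$ and $\phi_2$ separately*. We assume the generic situation: $F_1$ has no real zero in the windows, $F_2\neq0$ at the beam energies, $\phi_1$ is not constant on any overlap, and $\sin\Delta\ne0$ at any threshold inside a window.

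To prove the statement, let $(\psi_1,\psi_2)$ be another pair of phases giving the same cosines. At each point of window $i$ we have $\psi_2-\psi_1=\pm\Delta$ modulo $2\pi$. Phases are analytic in $M$ between thresholds, so one sign holds on each such interval. Continuity carries the sign across a threshold, because $\sin\Delta\neq0$ there. Hence
$$\psi_1=\epsilon_i\phi_1+b_i,\qquad \psi_2=\epsilon_i\phi_2+b_i,$$
with a constant $b_i$ and $\epsilon_i=\pm1$. Opposite signs in adjacent windows would make $\phi_1$ constant on their overlap. So $\epsilon_i$ and $b_i$ are common to all windows.

Watson's theorem [22] gives $\phi_1\to0$ at the $D\bar D$ threshold, up to the irrelevant overall sign of $F$, and this fixes the constant. The increase of $\phi_1$ through the $\psi(3770)$ fixes the sign, which completes the proof. Each additional beam energy in this range then gives $\phi_2$ at that energy. The Argand diagrams of both form factors are thus measurable, which answers the first question.

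For the second question we need further assumptions. We take the isospin limit, keep only the charm current, and treat the $D^*$ as stable. Between $E_0=m+m_*$ and the $D_s\bar D_s$ threshold at 3937 MeV, we retain the two open-charm channels. Unitarity and time reversal then give [23]
$$F=(1-iK\rho)^{-1}P,\qquad T=(1-iK\rho)^{-1}K,\tag{16}$$
where $K$ is real and symmetric, $P$ is real, and $\rho=\mathrm{diag}(\rho_1,\rho_2)$.

Cross sections alone leave $K$ dependent on the model for the production vector $P$. Even $K=0$ reproduces them to any finite accuracy, with polynomials $P_j$ that approximate $|F_j|$. The phases remove this freedom. The imaginary part of $(1-iK\rho)F=P$ is
$$\mathrm{Im}\,F=K\rho\;\mathrm{Re}\,F,\tag{17}$$
which is linear in $K$ and does not contain $P$.

One consequence needs no analytic continuation. The matrix $\rho^{1/2}K\rho^{1/2}$ has eigenvalues $\tan\delta_a$, where $\delta_a$ are the eigenphases. For $f=\rho^{1/2}F$, Eq. (17) implies $|\mathrm{Im}f|\le\max_a|\tan\delta_a|\,|\mathrm{Re}f|$. At each energy, therefore,
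$$\max_a\,\sin^2\delta_a\;\ge\;\frac{\sigma_1\sin^2\phi_1+\sigma_2\sin^2\phi_2}{\sigma_1+\sigma_2}.\tag{18}$$
Large measured phases would exclude weak scattering for every production model.

Equation (17) provides two conditions per energy for three functions. Nevertheless, *it has at most one solution $K$ that is meromorphic at $E_0$ and on the interval above it*, provided $F$ is continuous and $\mathrm{Re}F_1$ and $\mathrm{Re}F_2$ are nonzero at $E_0$. To see this, write it as
$$\frac{\mathrm{Im}F_i}{\rho_1\mathrm{Re}F_1}=K_{i1}+K_{i2}\,\xi,\qquad \xi=\frac{\rho_2\,\mathrm{Re}F_2}{\rho_1\,\mathrm{Re}F_1}.\tag{19}$$
The measured function $\xi$ behaves as a nonzero constant times $(E-E_0)^{3/2}$. The difference $\delta K$ of two solutions obeys $\delta K_{i1}+\delta K_{i2}\,\xi=0$. If $\delta K_{i2}$ did not vanish identically, $\xi=-\delta K_{i1}/\delta K_{i2}$ would be meromorphic and would have integer order at $E_0$. This contradicts the order $3/2$. Hence $\delta K_{i2}=0$, and then $\delta K_{i1}=0$.

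When $K$ is regular at $E_0$, the solution is constructed by expanding Eq. (19) in $E-E_0$. Integer orders give the Taylor coefficients of $K_{i1}$, and half-integer orders give those of $K_{i2}$, recursively. The symmetry $K_{12}=K_{21}$ was not used, so it tests the two-channel assumption.

Once $K$ is known, the resonances are the zeros, on the unphysical sheets, of
$$\det(1-iK\rho)=(1-i\rho_1K_{11})(1-i\rho_2\kappa),\qquad \kappa=K_{22}+\frac{i\rho_1K_{12}^2}{1-i\rho_1K_{11}} .\tag{20}$$
The residues of $T$ give their couplings to $D\bar D$ and $D\bar D^*$. This answers the second question.

We can now compare with the triangles that are allowed. They require a $C$-even parent for $\gamma G(3900)$, such as the $X(4014)$ candidate, or an isovector parent for $\pi G(3900)$, such as the $X(4020)$. Neither is formed directly by the charm current. The coefficient of the triangle logarithm is proportional to the on-shell rescattering amplitude [24]. If the $G(3900)$ is detected in $D\bar D$, this amplitude is $T_{12}$, and a $D^*\bar D^*$ parent probes it only within 3 MeV of threshold.

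At $E_0$, Eq. (19) gives $\rho_1K_{11}=\tan\phi_1$ and $K_{12}=\mathrm{Im}F_2/(\rho_1\mathrm{Re}F_1)$. Thus
$$\rho_1|T_{12}|^2=\mathrm{Im}\,\kappa=\frac{(\mathrm{Im}F_2)^2}{\rho_1|F_1|^2}\quad\text{at }E_0 .$$
To leading order in $p$, the transition probability is then
$$|S_{12}|^2=4\rho_1\rho_2|T_{12}|^2=4\,\frac{\sigma_2}{\sigma_1}\,\sin^2\phi_2(E_0).\tag{21}$$
Related unitarity constraints are known for the pion form factor [25].

At this order such a triangle peak measures one number, which the asymmetry also provides. That number does not involve $K_{22}$, the $D\bar D^*$ interaction responsible for a molecular pole. Any $D\bar D^*\to D\bar D$ transition produces the singularity, including one that generates only a threshold effect. Its position is kinematic and does not give the mass of a state 180 MeV wide.

Our results have the following limits.

- The pole term of Eq. (13) is independent of hadronic models, but a fit must parametrize $\mathcal A_R$ and include radiative corrections. We have made no detector or sensitivity study.
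- The reconstruction of $K$ neglects the 8 MeV splitting of the $D\bar D^*$ thresholds and the nearby $D\bar D\pi$ cut. The proof needs only $\delta K$ to be meromorphic, so it tolerates a nonanalytic term, such as pion exchange, that is supplied by theory.
- Uniqueness holds for exact data, and continuation to a broad pole amplifies errors.
- The method yields pole positions and couplings. Converting a $P$-wave coupling into a molecular fraction requires further assumptions.

*Summary*—The triangle mechanism proposed for $e^+e^-\to\gamma G(3900)$ vanishes by charge conjugation. The same final state, $\gamma D^0\bar D^0$, contains an allowed interference between ISR and the $D^{*0}$ pole, given in closed form by Eq. (13). Its dispersive part determines the phase of the $D\bar D$ form factor from threshold to 4 GeV, together with the phase of the $D\bar D^*$ form factor. In two-channel scattering, these phases eliminate the production vector and fix the $K$ matrix uniquely. They also contain the one number that an allowed threshold triangle would measure in $D\bar D$.

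We do not decide here whether the $G(3900)$ is a pole, since that requires the data. We recommend measuring the moment (12) with flavor-tagged $D^0$ mesons, first near $\sqrt s=4.01$ GeV and then in a scan between 3.87 and 4.10 GeV.

**References**

[1] F.-K. Guo *et al.*, Rev. Mod. Phys. **90**, 015004 (2018).

[2] Belle Collaboration, Phys. Rev. Lett. **91**, 262001 (2003).

[3] BABAR Collaboration, Phys. Rev. D **76**, 111105 (2007); Belle Collaboration, Phys. Rev. D **77**, 011103 (2008).

[4] BESIII Collaboration, Phys. Rev. Lett. **133**, 081901 (2024).

[5] Z.-Y. Lin, J.-Z. Wang, J.-B. Cheng, L. Meng and S.-L. Zhu, Phys. Rev. Lett. **133**, 241903 (2024).

[6] M.-L. Du, U.-G. Meißner and Q. Wang, arXiv:1608.02537; S. X. Nakamura *et al.*, arXiv:2312.17658.

[7] Q. Ye *et al.*, arXiv:2504.17431.

[8] E. Eichten *et al.*, Phys. Rev. D **21**, 203 (1980).

[9] N. Hüsken *et al.*, Phys. Rev. D **109**, 114010 (2024); S. G. Salnikov and A. I. Milstein, Phys. Rev. D **109**, 114015 (2024).

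[10] N. Hüsken, E. S. Swanson and A. Szczepaniak, arXiv:2601.09844.

[11] Y. Huang and X. Chen, arXiv:2501.10992.

[12] F.-K. Guo, Phys. Rev. Lett. **122**, 202002 (2019).

[13] E. Braaten, L.-P. He, K. Ingles and J. Jiang, Phys. Rev. D **101**, 096020 (2020).

[14] Q. Lu, C. Cheng and Y. Huang, arXiv:2606.29359; L. M. Abreu *et al.*, arXiv:2606.13909.

[15] V. C. Premoli *et al.*, arXiv:2606.09397.

[16] Z. Lu and I. Schmidt, arXiv:hep-ph/0603151.

[17] A. Afanasev, S. J. Brodsky, C. E. Carlson and A. Mukherjee, arXiv:0903.4188.

[18] G. Isidori, L. Maiani, M. Nicolaci and S. Pacetti, arXiv:hep-ph/0603241.

[19] B. Pire and Q.-T. Song, arXiv:2311.06005.

[20] BABAR Collaboration, arXiv:1508.04008.

[21] S. Weinberg, *The Quantum Theory of Fields*, Vol. I (Cambridge University Press, 1995), Sec. 10.2.

[22] K. M. Watson, Phys. Rev. **95**, 228 (1954).

[23] I. J. R. Aitchison, Nucl. Phys. A **189**, 417 (1972).

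[24] R. E. Cutkosky, J. Math. Phys. **1**, 429 (1960); C. Schmid, Phys. Rev. **154**, 1363 (1967).

[25] S. Eidelman and L. Łukaszuk, Phys. Lett. B **582**, 27 (2004).
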